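\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Minimax and adaptive estimation of precision matrices\\ of non-stationary time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rate, in operator norm, for estimating the precision matrix of a locally stationary and possibly nonlinear time series from one realization. The result holds for every decay exponent $\tau>1$ of the physical dependence measure, every order $d\ge1$ of smoothness in time and every moment order $q\ge4$. It includes the exact logarithmic factors. The rate is attained by a median of local polynomial fits in the frequency domain. For $\tau\ge1+1/(2q)$ it is attained by a single data-driven estimator. Below this threshold a second rate appears and adaptation becomes impossible, because a stationary nonlinear process can imitate a non-stationary Gaussian one. The sharp bound in this regime rests on an entropy inequality for the physical dependence measure.
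\end{abstract}

\noindent\textbf{Keywords:} Non-stationary time series, precision matrices, minimax rates, physical dependence, median of means, adaptation.

\section{Introduction}

Suppose that we observe a single stretch $x_1,\dots,x_n$ of a centered non-stationary time series. Write $\Gamma$ for its $n\times n$ covariance matrix and $\Omega=\Gamma^{-1}$ for its precision matrix. Linear forecasts, generalized least squares and Gaussian likelihoods are computed from $\Omega$. We ask how accurately $\Omega$ can be estimated in the operator norm $\|\cdot\|$.

Ding and Zhou \cite{DZ} studied this question for locally stationary series. They assume that the physical dependence measure in $\mathcal L^q$, $q>4$, decays like $j^{-\tau}$ with $\tau>10$, and that the local autocovariances have $d$ derivatives in time. Their estimator fits the Cholesky factor of $\Omega$ by sieve regression. With the best choice of sieve, their main estimation result \cite[Theorem 3.14]{DZ} gives
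\begin{equation}\label{eq:DZ}
\|\widehat\Omega-\Omega\|=O_{\PP}\big(n^{4/\tau}(\log n/n)^{d/(2d+1)}\big).
\end{equation}

In this paper we find the optimal rate for this model, for all $\tau>1$, $d\ge1$ and $q\ge4$. Put
\begin{equation}\label{eq:munu}
\mu=\begin{cases}\tau-1/2,&d=1,\\ \tau/d,&d\ge2,\end{cases}
\qquad\qquad \nu=\frac{2\mu}{q(2\tau-1)} .
\end{equation}
Theorems \ref{thm:upper} and \ref{thm:lower} show that the minimax rate is
\begin{equation}\label{eq:rate}
r_n=\begin{cases}
(\log n/n)^{\frac{\tau-1}{2\tau-1+\mu}},&\nu\le2\tau-2\quad\text{(Case I)},\\[4pt]
\big(n(\log n)^{\frac1{2\tau-1}}\big)^{-\frac{\tau-1}{1+\mu+\nu}},&\nu>2\tau-2\quad\text{(Case II)}.
\end{cases}
\end{equation}
Since $\nu\le1/q$, Case I holds whenever $\tau\ge1+1/(2q)$, and hence always when $\tau\ge9/8$. In Case I the exponent falls short of Stone's exponent $d/(2d+1)$ \cite{St} by a positive amount smaller than $1/(4\tau-2)$. The loss in \eqref{eq:DZ} is $4/\tau$. For example, when $\tau=11$ and $d=2$, the exponent improves from $2/55$ to $20/53$. For $\tau\le1$ no estimator is uniformly consistent.

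Case II has no counterpart for Gaussian series in our upper bound: its exponent reduces to that of Case I as $q$ grows. It arises because a stationary nonlinear process can contain rare and long episodes of extra correlation. From one realization, such an episode cannot be told apart from a real change in the covariance. The same phenomenon determines the range of adaptation. One estimator attains $r_n$ simultaneously for all $\tau\ge1+1/(2q)$ (Theorem \ref{thm:adapt}), and this threshold cannot be lowered (Proposition \ref{prop:noadapt}).

The closest later result that we know of is due to Dette and Wu \cite{DW}, who invert a banded local linear estimator of $\Gamma$ and allow for a trend. They assume geometric decay of dependence. For autocovariances with uniformly bounded second derivatives, their bound is at best of order $n^{-2q/(5q+4)}\log n$. For centered series with geometric decay and $d\ge2$, we show that the minimax rate is $n^{-d/(2d+1)}\log n$. This also improves the bound $(\log n)^2(\log n/n)^{d/(2d+1)}$ of \cite[Remark 3.15]{DZ}. Autoregressive approximations and the structure of $\Omega$ are studied further in \cite{DZ2,KS,DQW}. Rates for time-varying autoregressive coefficients and for local spectra are given in \cite{RS} and \cite{ZW}. For stationary series, see Xiao and Wu \cite{XW} for banded estimators, and Cai, Ren and Zhou \cite{CRZ} and Klockmann and Krivobokova \cite{KK} for Gaussian minimax theory. We are not aware of an earlier minimax theorem for $\Omega$ in the locally stationary model.

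Several of our tools are known. Bounding a Toeplitz matrix by its symbol is the starting point of \cite{XW,CRZ}. Approximating quadratic forms by their finitely dependent versions follows \cite{LW,XW}. The median of means is surveyed in \cite{LM}. It is studied for mixing sequences in \cite{LT}, and \cite{XGLK} gives other robust autocovariance estimators under geometric decay. Our bandwidth rule is of Goldenshluger--Lepski type \cite{GL}. Lemma \ref{lem:entropy} uses the entropy method \cite{BLM}, and its logarithmic gain is in the spirit of Talagrand \cite{Ta}. The new points are an interleaving of blocks that lets a median retain high-order accuracy in time, a sharp bound for the effect of the remote past on that median, and the lower bound in Case II.

Section \ref{sec:ls} describes the model and its basic properties. Section \ref{sec:est} constructs the estimators and gives their rates, and Section \ref{sec:low} gives the lower bounds. The main results are proved in Appendix \ref{app:A} and the lemmas in Appendix \ref{app:B}. Appendix \ref{app:C} states the standard inequalities that we quote.

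\section{Locally stationary time series}\label{sec:ls}

We work in the framework of \cite{Wu,ZhW}. Let $\eta_i$, $i\in\mathbb Z$, be i.i.d.\ random elements, let $\F_i=(\dots,\eta_{i-1},\eta_i)$, and for a measurable function $G$ put
\[
\xi_i(t)=G(t,\F_i),\qquad x_i=\xi_i(t_i),\qquad t_i=i/n .
\]
If $X$ is a function of the $\eta$'s, then $X^{(l)}$ denotes the same function with $\eta_l$ replaced by an independent copy. We write $\|X\|_q=(\E|X|^q)^{1/q}$. The Euclidean norm is $|\cdot|$, the Frobenius norm is $\|\cdot\|_F$, and $*$ is the transpose.

\begin{defn}
The physical dependence measure is $\delta(j)=\sup_t\|\xi_j(t)-\xi_j(t)^{(0)}\|_q$. It vanishes for $j<0$. The local autocovariance is $\gamma(t,k)=\E\,\xi_0(t)\xi_k(t)$.
\end{defn}

\begin{assu}\label{as:dep}
For some $\tau>1$, $q\ge4$ and $L>0$, the variables $\xi_i(t)$ are centered, belong to $\mathcal L^q$, and satisfy
\[
\delta(j)\le L(1+j)^{-\tau}\quad(j\ge0),\qquad \|\xi_0(t)-\xi_0(s)\|_q\le L|t-s|\quad(s,t\in[0,1]).
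\]
\end{assu}

\begin{assu}\label{as:smooth}
For some integer $d\ge1$ and some $\kappa>0$, we have $\lambda_{\min}(\Gamma)\ge\kappa$ and $\|\gamma(\cdot,k)\|_{C^d}\le L$ for all $k$. Here $\|g\|_{C^d}=\max_{0\le r\le d}\sup_{[0,1]}|g^{(r)}|$.
\end{assu}

Let $\G=\G(\tau,d,q)$ be the class of models that satisfy both assumptions with given $L$ and $\kappa$. These are Assumptions 2.2 and 2.3 of \cite{DZ}, with a wider range of $\tau$ and $q$ and with two conditions made explicit. One is the uniformity in $k$ of the smoothness, on which the sieve bias bound in \cite{DZ} relies. The other is the eigenvalue bound, which is used in the proof of \cite[Proposition 2.7]{DZ} and is an assumption in \cite{DZ2,DW}.

We set $\Delta=L\tau/(\tau-1)$, so that $\sum_j\delta(j)\le\Delta$. Unless stated otherwise, constants depend only on the parameters of $\G$ and on the integer $D$ introduced below. A dyadic number is an integer power of $2$.

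\subsection{Theoretical properties}

The first lemma bounds linear and quadratic forms. It is a variant of bounds in \cite{Wu,LW}.

\begin{lem}\label{lem:forms}
Let $y_i$ be finitely many centered functions of $\F_i$ with $\|y_i-y_i^{(l)}\|_4\le\delta(i-l)$. For every real vector $\boldsymbol\alpha$ and real matrix $M$,
\[
\|\boldsymbol\alpha^*\mathbf y\|_2\le\Delta|\boldsymbol\alpha|,\qquad
\|\boldsymbol\alpha^*\mathbf y\|_4\le\sqrt3\,\Delta|\boldsymbol\alpha|,\qquad
\operatorname{Var}(\mathbf y^*M\mathbf y)\le6\Delta^4\|M\|_F^2 .
\]
\end{lem}

The second lemma compares $\Gamma$ with the local autocovariances. Part (3) uses causality. The usual bound $O(k/n)$ would not suffice for small $\tau$.

\begin{lem}\label{lem:cov}
Under Assumption \ref{as:dep} the following hold.
\begin{enumerate}
\item[(1)] $|\gamma(t,k)|\le\sum_{l\ge0}\delta(l)\delta(l+k)\le C(1+k)^{-\tau}$ for $k\ge0$.
\item[(2)] $\sum_k|\gamma(t,k)-\gamma(s,k)|^2\le C|t-s|^2$.
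\item[(3)] $|\Gamma_{i,i-k}-\gamma(t_i,k)|\le\varepsilon_k:=C(1+k)^{-\tau}(k/n)^{1-1/\tau}$ for $0\le k<i$. Moreover, $\sum_k\varepsilon_k\le Cn^{-1+1/\tau}$.
\end{enumerate}
\end{lem}

The third lemma shows that a variable with many small influences has lighter tails than its moments suggest. It gives the exact logarithmic factor in Case II.

\begin{lem}\label{lem:entropy}
Let $q\ge4$ and let $H\ge0$ be a function of the $\eta$'s such that
\[
\|H\|_q\le\rho,\qquad \sum_l\|H-H^{(l)}\|_q^2\le\rho^2,\qquad \sum_l\|H-H^{(l)}\|_q^q\le J\rho^q .
\]
Then for all $R\ge e^2$, with $C_q$ depending only on $q$,
\[
\E\big(\min\{H,R\rho\}-\sqrt R\,\rho\big)_+^q\le C_q\,\rho^q\{(\log R)^{-q/2}+J\}.
\]
\end{lem}

\section{Estimation of precision matrices}\label{sec:est}

We split the lags into bands $S_b=\{k:\lfloor b/2\rfloor\le k<b\}$, where $b$ runs over the dyadic integers in $[1,2n]$. Put $w_0=1/2$ and $w_k=1$ for $k\ge1$. Let $A_b$ be the $n\times n$ matrix with entry $w_k\gamma(t_i,k)$ at position $(i,i-k)$ for $k\in S_b$, and with zeros elsewhere. By Lemma \ref{lem:cov}(3),
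\begin{equation}\label{eq:decomp}
\Big\|\Gamma-\sum_b(A_b+A_b^*)\Big\|\le Cn^{-1+1/\tau}.
\end{equation}
It is therefore enough to estimate each $A_b$.

\subsection{Estimating one band}

Fix an integer $D\ge d$, an odd integer $K\ge9$ and a dyadic bandwidth $h\le1$. Put $m=m_h=\lfloor nh/(3DK)\rfloor$ and suppose that $b\le m$.

Divide $\{1,\dots,n\}$ into the $1/h$ \emph{windows} $W=\{i:(j-1)h<t_i\le jh\}$. Starting from the left end of a window, mark off $DK$ consecutive \emph{cells} of length $3m$. The last third of a cell is its \emph{block}. For $1\le p\le D$ and $1\le s\le K$, let $B_{p,s}$ be the block of cell number $(p-1)K+s$. The $s$th \emph{group} consists of $B_{1,s},\dots,B_{D,s}$, so each group is spread over the whole window. On $W$ we use the local time $\theta_i=(i+1-\min W)/(3Km)$, which lies in $[0,3D]$.

\begin{lem}\label{lem:interp}
There are weights $c^s_{rp}$, bounded by a constant depending only on $D$, such that every polynomial $P(\theta)=\sum_{r<D}P_r\theta^r$ satisfies
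\[
P_r=\sum_{p=1}^Dc^s_{rp}\,\frac1m\sum_{i\in B_{p,s}}P(\theta_i),\qquad 0\le r<D,\quad1\le s\le K .
\]
\end{lem}

For a block $B$ and a frequency $\omega$, define
\[
Q_B(\omega)=\frac1m\sum_{i\in B}\sum_{k\in S_b}w_kx_ix_{i-k}e^{\ii k\omega},\qquad
\widehat f_{W,r}(\omega)=\operatorname*{median}_{1\le s\le K}\ \sum_{p=1}^Dc^s_{rp}Q_{B_{p,s}}(\omega).
\]
The median is taken separately for the real and imaginary parts. We return to the time domain by a discrete de la Vall\'ee Poussin sum. With $\omega_l=\pi l/(2b)$, let
\[
\widehat a_{W,r}(k)=\min\{1,2-|k|/b\}\,\operatorname{Re}\frac1{4b}\sum_{l=0}^{4b-1}\widehat f_{W,r}(\omega_l)e^{-\ii k\omega_l},\qquad |k|<2b .
\]
The estimator $\widehat A_{b,h}$ has entry $\sum_{r<D}\theta_i^r\,\widehat a_{W,r}(k)$ at position $(i,i-k)$ for $i\in W$ and $|k|<2b$, and zeros elsewhere. We also put $\widehat A_{b,\infty}=0$.

The bias is measured by
\begin{equation}\label{eq:beta}
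\beta(b,h)=\sqrt b\,\max_W\ \min_{(P_k)}\ \max_{i\in W}\Big(\sum_{k\in S_b}|\gamma(t_i,k)-P_k(\theta_i)|^2\Big)^{1/2},
\end{equation}
where the $P_k$ range over polynomials of degree less than $D$. Define $\beta(b,\infty)$ in the same way with $P_k=0$. The windows are nested, so $\beta(b,h)$ is nondecreasing in $h$. Lemma \ref{lem:cov}(1), Taylor's formula and Lemma \ref{lem:cov}(2) give, in this order, the three bounds
\begin{equation}\label{eq:betabound}
\beta(b,h)\le C\min\{b^{1-\tau},\ bh^d,\ \sqrt b\,h\}.
\end{equation}
Write $\varepsilon(b)=\sum_{k\in S_b}\varepsilon_k$. The next proposition is the main technical result.

\begin{prop}\label{prop:band}
Suppose that Assumption \ref{as:dep} holds. There are constants $C_2,C_3\ge1$, depending only on $D$ and an upper bound for $\Delta$, and a constant $R_0$, with the following property. Let $u\ge C_2$, $R\ge R_0$ and $\zeta=Rm^{1/2-\tau}$. Outside an event of probability at most
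\begin{equation}\label{eq:fail}
n(C_2/u)^{K/2}+Ch^{-1}R^{-q}\{(\log R)^{-q/2}+m^{-1}\},
\end{equation}
we have, for all dyadic $b\le m$,
\begin{equation}\label{eq:band}
\|\widehat A_{b,h}-A_b\|\le C_3\big\{\beta(b,h)+\varepsilon(b)+u\sqrt{b/m}+\sqrt b\,\zeta+b\zeta^2\big\}.
\end{equation}
In addition, $\|A_b\|\le\beta(b,\infty)$ for every $b$.
\end{prop}

The term $u\sqrt{b/m}$ is the usual stochastic error. The terms with $\zeta$ come from the remote past, which can disturb all groups of a window at once.

\subsection{Precision matrix estimation}

Given a bandwidth $h_b$ for each band, put $\widehat\Gamma=\sum_b(\widehat A_{b,h_b}+\widehat A_{b,h_b}^*)$. Raise the eigenvalues of $\widehat\Gamma$ that are below $1/n$ to $1/n$, and let $\widehat\Omega$ be the inverse of the resulting matrix. Then $\widehat\Omega$ is positive definite.

Define $b_*$ and $h_*$ by $r_n=b_*^{1-\tau}$ and $h_*=b_*^{-\mu}$. By \eqref{eq:rate},
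\begin{equation}\label{eq:star}
nh_*=b_*^{2\tau-1}\log n\ \ \text{in Case I},\qquad
nh_*=b_*^{1+\nu}(\log n)^{-1/(2\tau-1)}\ \ \text{in Case II}.
\end{equation}
Since $\nu(\tau-1/2)=\mu/q$, in Case II we also have
\begin{equation}\label{eq:star2}
(nh_*)^{1/2-\tau}h_*^{-1/q}(\log n)^{-1/2}=b_*^{1/2-\tau}.
\end{equation}
Let $K_n$ be the smallest odd integer that is at least $\max\{9,4\log n\}$.

\begin{thm}\label{thm:upper}
Let $\tau>1$, $d\ge1$ and $q\ge4$. For $b\le b_*$ let $h_b$ be the dyadic number in $[h_*,2h_*)$, and for $b>b_*$ let $h_b=\infty$. Take $K=K_n$ in Case I, and take $K$ to be a sufficiently large odd constant in Case II. Then
\[
\lim_{T\to\infty}\ \limsup_{n\to\infty}\ \sup_{\G}\ \PP\big(\|\widehat\Omega-\Omega\|>Tr_n\big)=0 .
\]
The same bound holds for $\|\widehat\Gamma-\Gamma\|$.
\end{thm}

\subsection{Choice of the bandwidths}

We now choose the bandwidths from the data. Take $K=K_n$ and $h_0=(\log n/n)^{1/3}$. Let $\mathcal H_b$ consist of $\infty$ and of the dyadic $h\in[h_0,1]$ with $m_h\ge b$. For a constant $\lambda$, put $\sigma(b,h)=\lambda\sqrt{b/m_h}$ and $\sigma(b,\infty)=0$. Let $\widehat h_b$ minimize $T_b(h)+2\sigma(b,h)$ over $\mathcal H_b$, where
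\[
T_b(h)=\max_{h'\in\mathcal H_b,\ h'\le h}\big(\|\widehat A_{b,h}-\widehat A_{b,h'}\|-2\sigma(b,h')\big)_+ .
\]
Let $\widehat\Omega_{\rm ad}$ be the estimator built from these bandwidths. Define
\[
\mathcal R_n=n^{-1+1/\tau}+\sum_b\min_{h\in\mathcal H_b}\Big\{\beta(b,h)+\sqrt{\frac{b\log n}{nh}}\Big\}.
\]

\begin{thm}\label{thm:adapt}
Given $D$ and $\Delta_0$, there is a constant $\lambda_0$ such that the following holds for every fixed $\lambda\ge\lambda_0$. For each class $\G$ with $q\ge4$, $\tau\ge1+1/(2q)$, $d\le D$ and $\Delta\le\Delta_0$,
\[
\|\widehat\Omega_{\rm ad}-\Omega\|\le C\lambda\mathcal R_n\le C'\lambda r_n
\]
with probability $1-O((\log n)^{-2})$, uniformly over $\G$.
\end{thm}

Under stronger assumptions the same estimator is automatically faster.

\begin{cor}\label{cor:fast}
In Theorem \ref{thm:adapt}, let $\tau\ge2$.
\begin{enumerate}
\item[(1)] On the subclass where $\delta(j)\le L\varrho^j$ for a fixed $\varrho\in(0,1)$, the rate of $\widehat\Omega_{\rm ad}$ is $n^{-d/(2d+1)}\log n$ if $d\ge2$, and $n^{-1/3}(\log n)^{5/6}$ if $d=1$.
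\item[(2)] On the subclass where $\|\gamma(\cdot,k)\|_{C^d}\le L(1+|k|)^{-\alpha}$ for a fixed $\alpha>d+1$, its rate is $(\log n/n)^{d/(2d+1)}$.
\end{enumerate}
\end{cor}

\section{Minimax lower bounds}\label{sec:low}

Let $Z_i$ be i.i.d.\ standard normal variables. Throughout this section we assume that $\kappa\le1/2$ and $L\ge3\|Z_0\|_q$. This ensures that $\G$ contains Gaussian white noise with some room to spare. Other values of $\kappa$ and $L$ with a large enough ratio $L/\sqrt\kappa$ can be treated by rescaling the examples.

Fix a smooth function $\psi:\mathbb R\to[0,1]$ that vanishes outside $(0,1)$ and equals $1$ on $[1/4,3/4]$. All our lower bounds come from the filters
\begin{equation}\label{eq:Gv}
G_v(t,\F_i)=Z_i+a\,v(t)\sum_{k=1}^bZ_{i-k},
\end{equation}
where $a>0$, $b\ge1$ is any integer, and $v:[0,1]\to[0,1]$ satisfies $|v^{(r)}|\le\|\psi\|_{C^d}h^{-r}$ for $r\le d$ and some $h\le1$. We call such a function $v$ \emph{admissible}. Let $\PP_v$, $\Gamma_v$ and $\Omega_v$ be the law, covariance matrix and precision matrix of the sample.

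\begin{lem}\label{lem:family}
Let $\tau\ge1$. There is a constant $c_0=c_0(\tau,d)\in(0,1/8)$ such that the following hold whenever
\begin{equation}\label{eq:acond}
a\le c_0\min\{b^{-\tau},\ h^d,\ h/\sqrt b\}.
\end{equation}
\begin{enumerate}
\item[(1)] For admissible $v$, the filter $G_v$ belongs to $\G$ and the spectrum of $\Gamma_v$ lies in $[1/2,2]$.
\item[(2)] Let $I\subset\{1,\dots,n\}$ consist of $2b$ consecutive indices, and let $\boldsymbol\alpha=\one_I/\sqrt{2b}$. Then $\boldsymbol\alpha^*\Gamma_v\boldsymbol\alpha\ge1+ab\min_{i\in I}v(t_i)$. If $v(t_i)=0$ on $I$, then $\boldsymbol\alpha^*\Gamma_v\boldsymbol\alpha=1$.
\item[(3)] If $h\le1/18$, $nh\ge8b$ and $a^2bnh\le c_0\log(1/h)$, then every estimator $\widetilde\Omega$ satisfies $\PP_v(\|\widetilde\Omega-\Omega_v\|\ge ab/8)\ge1/2$ for some admissible $v$.
\end{enumerate}
\end{lem}

Part (3) settles Case I. In Case II we let $v$ be random, in such a way that the mixture of the laws $\PP_v$ is a stationary member of $\G$.

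\begin{thm}\label{thm:lower}
For all $\tau>1$, $d\ge1$ and $q\ge4$ there is $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\widetilde\Omega}\ \sup_{\G}\ \PP\big(\|\widetilde\Omega-\Omega\|\ge cr_n\big)\ge\frac1{10},
\]
where the infimum is over all estimators. The same holds for the subclasses and rates of Corollary \ref{cor:fast}. For $\tau\le1$ it holds with $r_n$ replaced by $1$.
\end{thm}

\begin{prop}\label{prop:noadapt}
Let $4\le q<q'$, $1<\tau<1+1/(2q)$ and $L\ge3\|Z_0\|_{q'}$. No estimator attains the minimax rate on both $\G(\tau,2,q)$ and $\G(\tau,1,q')$.
\end{prop}

\begin{rem}
We do not treat $2<q<4$, where the products $x_ix_j$ may have infinite variance. The threshold $\lambda$ requires an upper bound for $\Delta$. Without one, $\lambda$ may be taken to diverge arbitrarily slowly, and the rate is then multiplied by $\lambda$. The white noise and bandedness tests of \cite{DZ} are not considered here.
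\end{rem}

\appendix

\section{Proofs}\label{app:A}

\begin{proof}[Proof of Proposition \ref{prop:band}]
\emph{Step 1: reduction to the symbols.}
Suppose that a matrix $E$ has nonzero entries only at positions $(i,i-k)$ with $k\in S_b$, and that its rows have Euclidean norm at most $e$. By the Cauchy--Schwarz inequality,
\[
|E\boldsymbol\alpha|^2\le e^2\sum_i\sum_{k\in S_b}\alpha_{i-k}^2\le be^2|\boldsymbol\alpha|^2 .
\]
In particular $\|A_b\|\le\beta(b,\infty)$.

For each window take polynomials $P_k(\theta)=\sum_rP_{k,r}\theta^r$ that attain the minimum in \eqref{eq:beta}. Let $\widetilde A$ have entries $w_kP_k(\theta_i)$ at $(i,i-k)$ for $k\in S_b$. The bound above gives $\|\widetilde A-A_b\|\le\beta(b,h)$. Put $f_{W,r}(\omega)=\sum_{k\in S_b}w_kP_{k,r}e^{\ii k\omega}$.

Let $F_b(\omega)=\sum_k(1-|k|/b)_+e^{\ii k\omega}\ge0$ be the Fej\'er kernel, and define
\[
(\mathcal Vg)(\omega)=\frac1{4b}\sum_{l=0}^{4b-1}g(\omega_l)\,(2F_{2b}-F_b)(\omega-\omega_l).
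\]
The averages of $F_b(\omega-\omega_l)$ and $F_{2b}(\omega-\omega_l)$ over $l$ both equal $1$. Hence $\sup|\mathcal Vg|\le3\max_l|g(\omega_l)|$. The frequencies of $f_{W,r}$ lie in $[0,b)$, so there is no aliasing and $\mathcal Vf_{W,r}=f_{W,r}$. The numbers $\widehat a_{W,r}(k)$ are the real parts of the Fourier coefficients of $\mathcal V\widehat f_{W,r}$.

It follows that the rows of $\widehat A_{b,h}-\widetilde A$ indexed by $W$ form the real part of $\sum_r\operatorname{diag}(\theta_i^r)\,\mathcal T_r$. Here $\mathcal T_r$ is a submatrix of the Toeplitz operator with symbol $\mathcal V(\widehat f_{W,r}-f_{W,r})$, and its norm is at most the supremum of the modulus of that symbol. Since $2b\le|W|$, each column has nonzero entries in the rows of at most three windows. Therefore
\begin{equation}\label{eq:symbol}
\|\widehat A_{b,h}-A_b\|\le\beta(b,h)+C(D)\max_{W,r,l}|\widehat f_{W,r}(\omega_l)-f_{W,r}(\omega_l)| .
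\end{equation}
By Lemma \ref{lem:interp}, Lemma \ref{lem:cov}(3) and the Cauchy--Schwarz inequality, every group satisfies
\begin{equation}\label{eq:groupbias}
\Big|\sum_pc^s_{rp}\,\E Q_{B_{p,s}}(\omega)-f_{W,r}(\omega)\Big|\le C(D)\{\beta(b,h)+\varepsilon(b)\}.
\end{equation}

\emph{Step 2: one cell.}
Consider the cell $(i_0,i_0+3m]$ with block $B$. The statistic $Q_B$ involves only $\mathbf x=(x_i)_{i_0+m<i\le i_0+3m}$. Put
\[
\mathbf y=\E[\mathbf x\mid\eta_{i_0+1},\dots,\eta_{i_0+3m}],\qquad \mathbf z=\mathbf x-\mathbf y,\qquad \zeta_B=|\mathbf z|/\sqrt m .
\]
By Jensen's inequality, $\mathbf y$ satisfies the hypothesis of Lemma \ref{lem:forms}. The variable $z_i$ is the sum over $l\le i_0$ of the martingale differences
\[
\E[x_i\mid\eta_l,\dots,\eta_i]-\E[x_i\mid\eta_{l+1},\dots,\eta_i],
\]
whose $\mathcal L^q$ norms are at most $\delta(i-l)$. Lemma \ref{lem:std}(1) and Minkowski's inequality give
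\begin{equation}\label{eq:zeta}
\E\zeta_B^2\le2L^2/m,\qquad \|\zeta_B\|_q\le Cm^{1/2-\tau}.
\end{equation}

Fix $b$ and $\omega$. The real part of $Q_B(\omega)$ has the form $\mathbf x^*M\mathbf x$, and so does the imaginary part. In both cases $M$ has entries bounded by $1/m$, at most $m$ nonzero rows, and at most $b$ nonzero entries in each row and column. Thus $\|M\|\le b/m$ and $\|M\|_F^2\le b/m$. Consequently $M^*M$ and $MM^*$ have Frobenius norm at most $(b/m)^{3/2}$. Define
\[
Y=|\mathbf y^*M\mathbf y-\E\mathbf y^*M\mathbf y|+\frac mb\sum_{M'\in\{M,M^*\}}\big|\,|M'\mathbf y|^2-\E|M'\mathbf y|^2\big| .
\]
Lemma \ref{lem:forms} gives $\E Y^2\le54\Delta^4b/m$ and $\E|M'\mathbf y|^2\le\Delta^2b/m$. Hence $|M'\mathbf y|^2\le(b/m)(\Delta^2+Y)$. Substituting $\mathbf x=\mathbf y+\mathbf z$, we obtain
\begin{align*}
|\mathbf x^*M\mathbf x-\E\mathbf y^*M\mathbf y|
&\le Y+2(\Delta^2+Y)^{1/2}\sqrt b\,\zeta_B+b\zeta_B^2\\
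&\le2Y+2\Delta\sqrt b\,\zeta_B+2b\zeta_B^2 .
\end{align*}
Since $\E z_iy_j=0$ for all $i,j$, we also have
\[
|\E\mathbf x^*M\mathbf x-\E\mathbf y^*M\mathbf y|=|\E\mathbf z^*M\mathbf z|\le2L^2b/m\le2\Delta^2\sqrt{b/m}.
\]

Call the cell \emph{noisy} at $(b,\omega)$ if $Y>u\sqrt{b/m}$ for the real or the imaginary part. Call it \emph{contaminated} if $\zeta_B>\zeta$. The second property does not depend on $b$ or $\omega$. For a cell that is neither noisy nor contaminated,
\begin{equation}\label{eq:good}
|Q_B(\omega)-\E Q_B(\omega)|\le C(\Delta)\big\{u\sqrt{b/m}+\sqrt b\,\zeta+b\zeta^2\big\}.
\end{equation}
Suppose that in each window fewer than $K/4$ cells are contaminated, and that for each $(b,\omega_l)$ fewer than $K/4$ cells are noisy. Then more than half of the groups contain only cells satisfying \eqref{eq:good}. By \eqref{eq:groupbias}, the medians obey a bound of the form \eqref{eq:band}, and \eqref{eq:symbol} gives \eqref{eq:band} itself. It remains to bound the probability that this supposition fails.

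\emph{Step 3: noisy cells.}
Whether a cell is noisy depends only on the innovations in that cell. These events are therefore independent. Each has probability at most $C_1/u^2$, where $C_1=1+108\Delta^4$. Put $C_2=4^D\sqrt{C_1}$. The probability that at least $K/4$ of the $DK$ cells of a window are noisy is at most
\[
2^{DK}(C_1/u^2)^{K/4}=(C_2/u)^{K/2}.
\]
The number of triples $(W,b,l)$ is at most $8m/h\le n$. This gives the first term in \eqref{eq:fail}.

\emph{Step 4: contaminated cells.}
Take two distinct cells with blocks $B'$ and $B$, where the cell $(i_0,i_0+3m]$ of $B$ is the later one. Then $\zeta_{B'}$ is a function of $\F_{i_0}$. Put $H=\E[\zeta_B^q\mid\F_{i_0}]^{1/q}$. For $l\le i_0$, the vector $\mathbf y$ does not depend on $\eta_l$. The conditional Minkowski inequality therefore gives
\[
\|H-H^{(l)}\|_q\le\|\zeta_B-\zeta_B^{(l)}\|_q\le m^{-1/2}\big\|\,|\mathbf x-\mathbf x^{(l)}|\,\big\|_q\le\sqrt2\,L(m+i_0-l)^{-\tau}.
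\]
Together with \eqref{eq:zeta}, this shows that Lemma \ref{lem:entropy} applies with $\rho=C_4m^{1/2-\tau}$ and $J=Cm^{1-q/2}\le C/m$, for a suitable constant $C_4$. We may also assume that $\|\zeta_{B'}\|_q\le\rho$.

Write $\zeta=R'\rho$, so that $R'=R/C_4$. By Markov's inequality, $\PP(\zeta_{B'}>\zeta)\le R'^{-q}$ and $\PP(\zeta_B>\zeta\mid\F_{i_0})\le\zeta^{-q}\min\{H,\zeta\}^q$. Hence, for $R\ge R_0$,
\begin{align*}
\PP(\zeta_{B'}>\zeta,\ \zeta_B>\zeta)
&\le2^q\zeta^{-q}\Big\{\E\big(\min\{H,\zeta\}-\sqrt{R'}\rho\big)_+^q+R'^{q/2}\rho^q\,\PP(\zeta_{B'}>\zeta)\Big\}\\
&\le CR^{-q}\{(\log R)^{-q/2}+m^{-1}\}.
\end{align*}
A window contains at most $D^2K^2/2$ pairs of cells. If at least $K/4$ cells are contaminated, then at least $K^2/64$ pairs are. By Markov's inequality, this has probability at most $32D^2$ times the last bound. Summing over the $1/h$ windows gives the second term in \eqref{eq:fail}.
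\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $h$ be the dyadic number in $[h_*,2h_*)$. For large $n$, \eqref{eq:star} shows that $m\ge b_*$ and $b_*^\tau\le n$. The latter gives $n^{-1+1/\tau}\le r_n$. We apply \eqref{eq:betabound}, using $bh^d$ if $d\ge2$ and $\sqrt b\,h$ if $d=1$. Summing geometric series, we get
\begin{equation}\label{eq:biassum}
\sum_{b\le b_*}\beta(b,h)+\sum_{b>b_*}\beta(b,\infty)+\sum_b\varepsilon(b)\le Cr_n .
\end{equation}

In Case I we have $m\asymp b_*^{2\tau-1}$. Apply Proposition \ref{prop:band} with $u=eC_2$ and $R=m^{\tau-1}$, so that $\zeta=m^{-1/2}$. The last three terms in \eqref{eq:band} are $O(\sqrt{b/m})$, and their sum over $b\le b_*$ is $O(r_n)$. The probability \eqref{eq:fail} is at most
\[
n^{-1}+Cb_*^{\,\mu-q(\tau-1)(2\tau-1)}(\log n)^{-2}.
\]
This tends to zero, because $\nu\le2\tau-2$ is equivalent to $\mu\le q(\tau-1)(2\tau-1)$.

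In Case II we have $1+\nu>2\tau-1$. By \eqref{eq:star}, there is $\epsilon>0$ such that $n^\epsilon\sqrt{b_*/(nh_*)}\le r_n$ for large $n$. Fix an odd $K\ge\max\{9,4/\epsilon\}$, so that $m\asymp nh_*$. For a fixed $T\ge1$, take
\[
u=n^\epsilon,\qquad R=Th^{-1/q}(\log n)^{-1/2}.
\]
Then $\log R\asymp\log n$, and \eqref{eq:fail} is at most $CT^{-q}+o(1)$. By \eqref{eq:star2}, $\zeta\le CTb_*^{1/2-\tau}$. The last three terms in \eqref{eq:band}, summed over $b\le b_*$, are thus at most $C(Tr_n+T^2r_n^2)$.

In both cases, \eqref{eq:decomp} and \eqref{eq:biassum} give the assertion for $\widehat\Gamma$. If $\|\widehat\Gamma-\Gamma\|\le\kappa/2$ and $n\ge2/\kappa$, then $\widehat\Omega=\widehat\Gamma^{-1}$ and
\begin{equation}\label{eq:inverse}
\|\widehat\Omega-\Omega\|=\|\widehat\Omega(\Gamma-\widehat\Gamma)\Omega\|\le2\kappa^{-2}\|\widehat\Gamma-\Gamma\| .
\end{equation}
This completes the proof.
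\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
Put $\lambda_0=C_3(eC_2+2)$. For every dyadic $h\in[h_0,1]$, apply Proposition \ref{prop:band} with $u=eC_2$ and $R=m_h^{\tau-1}$. We have $m_h\asymp nh/\log n$ and $q(\tau-1)\ge1/2$. Therefore
\[
h^{-1}R^{-q}\le h^{-1}m_h^{-1/2}\le C(h_0/h)^{3/2}.
\]
Also $\log R\asymp\log n$. The probabilities \eqref{eq:fail} thus sum to $O((\log n)^{-2})$. Outside the exceptional events, for all $b$ and all $h\in\mathcal H_b$,
\[
\|\widehat A_{b,h}-A_b\|\le\bar\beta(h)+\sigma(h),\qquad \bar\beta(h):=C_3\{\beta(b,h)+\varepsilon(b)\}.
\]
From now on we suppress $b$. The function $\bar\beta$ is nondecreasing and $\sigma$ is nonincreasing, so $T(h)\le2\bar\beta(h)$.

Fix $h\in\mathcal H_b$. If $\widehat h\ge h$, then
\[
\|\widehat A_{\widehat h}-\widehat A_h\|\le T(\widehat h)+2\sigma(h)\le T(h)+4\sigma(h).
\]
If $\widehat h<h$, then $\bar\beta(\widehat h)\le\bar\beta(h)$ and $\sigma(\widehat h)\le T(h)/2+\sigma(h)$. In either case,
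\[
\|\widehat A_{\widehat h}-A\|\le3\bar\beta(h)+5\sigma(h).
\]
Minimizing over $h$, summing over $b$ and using \eqref{eq:decomp}, we get $\|\widehat\Gamma-\Gamma\|\le C\lambda\mathcal R_n$.

We are in Case I, and $h_*\ge h_0$ because $2\mu\le2\tau-1$. The bandwidths of Theorem \ref{thm:upper} therefore belong to the sets $\mathcal H_b$. By \eqref{eq:star} and \eqref{eq:biassum}, $\mathcal R_n\le Cr_n$. Now apply \eqref{eq:inverse}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fast}]
Since $\tau\ge2$, the term $n^{-1+1/\tau}$ is negligible.

(1) By Lemma \ref{lem:cov}(1), $\beta(b,\infty)\le Cb\varrho^{b/2}$. For a large constant $C'$, the bands with $b>C'\log n$ contribute $O(1/n)$ to $\mathcal R_n$ when $h=\infty$. For the other bands, use \eqref{eq:betabound} with $h\asymp n^{-1/(2d+1)}$ if $d\ge2$, and with $h\asymp h_0$ if $d=1$. Summing over $b$ gives the stated rates.

(2) Here $\beta(b,h)\le Cb^{1-\alpha}\min\{1,h^d\}$. Put $b_\circ=(n/\log n)^{1/(2\alpha-1)}$. For $b\le b_\circ$, round $(b/b_\circ)^{(2\alpha-1)/(2d+1)}$ up to a dyadic number $h$. Then $h_0\le h\le1$ and $m_h\ge cb(n/\log n)^{2d/(2d+1)}$, so $h\in\mathcal H_b$. The corresponding term of $\mathcal R_n$ is at most
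\[
Cb^{(d+1-\alpha)/(2d+1)}(\log n/n)^{d/(2d+1)},
\]
which is summable over dyadic $b$. The bands with $b>b_\circ$ contribute $O(b_\circ^{1-\alpha})$ when $h=\infty$, which is of smaller order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $b=\lfloor b_*\rfloor$, $h=h_*$ and $a=cb_*^{-\tau}$, where $c$ is a small constant. Since $\mu\le\tau/d$ and $\mu\le\tau-1/2$, condition \eqref{eq:acond} holds. Also $ab\asymp r_n$.

\emph{Case I.}
By \eqref{eq:star}, $a^2bnh\le c^2\log n$ and $nh\ge8b$ for large $n$. Since $\log(1/h)\asymp\log n$, Lemma \ref{lem:family}(3) applies.

For $\tau=1$, define $b_*$ by $b_*^{1+\mu}=n/\log n$. The same argument applies and now gives $ab\asymp1$. The classes with $\tau<1$ are larger.

For Corollary \ref{cor:fast}(1), take $b=\lfloor c'\log n\rfloor$ with $c'$ so small that $\varrho^b\ge n^{-1/4}$. If $d\ge2$, let $h=n^{-1/(2d+1)}$ and $a=ch^d$. If $d=1$, let $h=h_0$ and $a=ch/\sqrt b$. In both cases $a=O(n^{-1/3})$, so the filters $G_v$ satisfy $\delta(j)\le L\varrho^j$. For Corollary \ref{cor:fast}(2), take $b=1$, $h=(\log n/n)^{1/(2d+1)}$ and $a=ch^d$. Then $G_v$ lies in the subclass by \eqref{eq:gammav} below. Each of these choices meets the conditions of Lemma \ref{lem:family}(3), and $ab$ has the stated order.

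\emph{Case II, Step 1: a random admissible function.}
Let $\eta_i=(Z_i,Z_i')$, where $(Z_i')$ is an independent standard normal sequence. Put $N=\lceil nh\rceil$ and $\vartheta=(\log(1/h))^{-1/2}$. By \eqref{eq:star}, $b=o(N)$. Define
\[
X_l=N^{-1/2}\sum_{j=0}^{N-1}Z'_{l-j},\qquad M_k=\max_{k-N<l\le k}X_l .
\]
The law of $M_0$ has no atoms, so we can choose $\ell$ with $\PP(M_0>\ell)=h$. Let
\[
U_k=\min\{1,(M_k-\ell+\vartheta)_+/\vartheta\},\qquad
v(t)=\frac1N\sum_{k\in\mathbb Z}\psi\Big(\frac{nt-k}N\Big)U_k .
\]
Every realization of $v$ is admissible. The sequence $V_i=N^{-1}\sum_{j=1}^{N-1}\psi(j/N)U_{i-j}$ is stationary, and $V_i=v(t_i)$ for $1\le i\le n$. It depends only on the $Z'_l$ with $i-3N<l<i$. Consider the stationary filter
\[
\bar G(t,\F_i)=Z_i+aV_i\sum_{k=1}^bZ_{i-k}.
\]
Given $(Z'_l)$, its sample has law $\PP_v$. Its law and covariance matrix are therefore $\bar\PP=\E\PP_v$ and $\bar\Gamma=\E\Gamma_v$.

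\emph{Step 2: $\bar G$ belongs to $\G$.}
The variable $M_0$ depends on $2N-1$ coordinates. Adding $2\vartheta/\sqrt N$ to each of them increases $M_0$ by $2\vartheta$, and the shift has length $s\le\sqrt8\,\vartheta$. We use the Gaussian change of measure and H\"older's inequality with exponent $p=\vartheta^{-2}$. This gives
\begin{equation}\label{eq:shift}
\PP(M_0>\ell-2\vartheta)\le h^{1-1/p}e^{s^2(p-1)/2}\le e^5h .
\end{equation}

Replace $Z_l'$ by a copy $Z''$. Then $|U_0-U_0^{(l)}|\le|Z'_l-Z''|/(\vartheta\sqrt N)$. The difference vanishes unless $M_0$ or $M_0^{(l)}$ exceeds $\ell-\vartheta$. Let $M^\circ$ be $M_0$ computed with a third copy $Z'''$ in place of $Z_l'$, and put $\Sigma=|Z'_l|+|Z''|+|Z'''|$. If $\Sigma\le\vartheta\sqrt N$ and $U_0\ne U_0^{(l)}$, then $M^\circ>\ell-2\vartheta$. The variable $M^\circ$ is independent of $(Z_l',Z'')$, so \eqref{eq:shift} gives
\[
\E|U_0-U_0^{(l)}|^q\le Ch(\vartheta\sqrt N)^{-q}+\PP(\Sigma>\vartheta\sqrt N)\le C'h(\vartheta\sqrt N)^{-q}.
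\]
In the last step we used that $N$ grows like a power of $n$. By Minkowski's inequality, the same bound holds for $V_i$. The sequences $(V_i)$ and $(Z_i)$ are independent. Hence the dependence measure of $\bar G$ satisfies $\delta(0)=\sqrt2\|Z_0\|_q$ and, for $j\ge1$,
\[
\delta(j)\le Ca\,\one\{j\le b\}+Ca\sqrt b\,h^{1/q}(\vartheta\sqrt N)^{-1}\one\{j\le3N\}.
\]
By \eqref{eq:star2}, the coefficient of the second indicator is at most $CcN^{-\tau}$. Thus $\delta(j)\le L(1+j)^{-\tau}$ if $c$ is small. The spectrum of $\bar\Gamma$ lies in $[1/2,2]$ by Lemma \ref{lem:family}(1). Since $\bar G$ does not depend on $t$, the remaining conditions hold for every $d$.

\emph{Step 3: separation.}
By \eqref{eq:shift}, $\E V_i\le e^5h$. With the notation of \eqref{eq:Gammav} below, this gives
\[
\|\bar\Gamma-I_n\|\le2\|\E A\|+\E\|A\|^2\le2e^5h\,ab+(ab)^2=o(ab).
\]
Let $\mathcal E$ be the event that $M_k>\ell$ for some $k\in\{2N,4N,\dots\}$ with $k\le n-N$. These $M_k$ are independent, and for large $n$ there are at least $1/(4h)$ of them. So $\PP(\mathcal E)\ge1-e^{-1/4}>1/5$.

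On $\mathcal E$ we have $X_l>\ell$ for some $l\in(N,n-N]$. Then $U_j=1$ for $l\le j<l+N$, and so $V_{l+N-1}\ge1/3$. We have $|V_{i+1}-V_i|\le C/N$ and $b=o(N)$. Hence $V_i\ge1/4$ on the $2b$ consecutive indices that end at $l+N-1$. Lemma \ref{lem:family}(2) now gives $\|\Gamma_v-\bar\Gamma\|\ge ab/5$ for large $n$. Both matrices have norm at most $2$, so $\bar\Omega=\bar\Gamma^{-1}$ satisfies $\|\Omega_v-\bar\Omega\|\ge ab/20$.

Consequently, on $\mathcal E$, every estimator satisfies
\[
\PP_v(\|\widetilde\Omega-\bar\Omega\|\ge ab/40)+\PP_v(\|\widetilde\Omega-\Omega_v\|\ge ab/40)\ge1 .
\]
Taking the expectation over $v$, we obtain
\begin{equation}\label{eq:twopoint}
\bar\PP(\|\widetilde\Omega-\bar\Omega\|\ge ab/40)+\sup_{v\text{ admissible}}\PP_v(\|\widetilde\Omega-\Omega_v\|\ge ab/40)\ge1/5 .
\end{equation}
All the models in \eqref{eq:twopoint} belong to $\G$, which proves the theorem.
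\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noadapt}]
For $d=1$ we have $\nu=1/q>2\tau-2$, so the parameters $(\tau,1,q)$ are in Case II. Carry out the construction above for these parameters. Step 2 shows that $\bar G\in\G(\tau,2,q)$, and Lemma \ref{lem:family}(1) shows that $G_v\in\G(\tau,1,q')$. By \eqref{eq:twopoint}, every estimator has an error of order at least $r_n(\tau,1,q)$, with probability at least $1/10$, on one of these two classes.

Up to logarithmic factors, $r_n=n^{-(\tau-1)/\chi}$ with $\chi=\mu+\max\{2\tau-1,1+\nu\}$. Starting from $(\tau,1,q)$, the number $\chi$ decreases strictly if $d$ is changed to $2$. It also decreases strictly if $q$ is changed to $q'$. Hence $r_n(\tau,1,q)$ exceeds the minimax rates of both classes by a power of $n$.
\end{proof}

\section{Additional proofs}\label{app:B}

Let $\mathcal P_l=\E[\,\cdot\mid\F_l]-\E[\,\cdot\mid\F_{l-1}]$. Jensen's inequality gives $\|\mathcal P_lX\|_p\le\|X-X^{(l)}\|_p$.

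\begin{proof}[Proof of Lemma \ref{lem:forms}]
Write $\boldsymbol\alpha^*\mathbf y=\sum_{j\ge0}\sum_i\alpha_i\mathcal P_{i-j}y_i$. For each $j$ the inner sum is a sum of martingale differences. By Lemma \ref{lem:std}(1), its $\mathcal L^p$ norm is at most $\sqrt{p-1}\,\delta(j)|\boldsymbol\alpha|$ for $p=2,4$. Summing over $j$ gives the first two bounds.

Let $Q=\mathbf y^*M\mathbf y$, and let $r_i$ and $c_i$ be the Euclidean norms of the $i$th row and column of $M$. We have
\[
Q-Q^{(l)}=\sum_i(y_i-y_i^{(l)})(M\mathbf y)_i+\sum_i(y_i-y_i^{(l)})(M^*\mathbf y^{(l)})_i .
\]
By the Cauchy--Schwarz inequality, $\|Q-Q^{(l)}\|_2\le\sqrt3\,\Delta\sum_i\delta(i-l)(r_i+c_i)$. Young's convolution inequality then gives $\sum_l\|Q-Q^{(l)}\|_2^2\le12\Delta^4\|M\|_F^2$. Apply Lemma \ref{lem:std}(2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
Part (1) follows from $\gamma(t,k)=\sum_{l\ge0}\E[\mathcal P_{-l}\xi_0(t)\,\mathcal P_{-l}\xi_k(t)]$.

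For (2), put $X=\xi_0(t)-\xi_0(s)$. By stationarity,
\[
\gamma(t,k)-\gamma(s,k)=\E\big[X\{\xi_k(t)+\xi_{-k}(s)\}\big].
\]
For a finitely supported unit vector $\boldsymbol\alpha$, Lemma \ref{lem:forms} gives $|\sum_k\alpha_k\{\gamma(t,k)-\gamma(s,k)\}|\le2\Delta L|t-s|$. Take the supremum over $\boldsymbol\alpha$.

For (3), put $X=\xi_{i-k}(t_{i-k})-\xi_{i-k}(t_i)$. This is a centered function of $\F_{i-k}$, and $\|\mathcal P_{i-k-l}X\|_2\le\min\{Lk/n,2\delta(l)\}$. Hence
\[
|\Gamma_{i,i-k}-\gamma(t_i,k)|=|\E x_iX|\le\sum_{l\ge0}\delta(k+l)\min\{Lk/n,2\delta(l)\}\le C(1+k)^{-\tau}(k/n)^{1-1/\tau}.
\]
The series $\sum_{k\ge1}k^{1-\tau-1/\tau}$ converges because $\tau+1/\tau>2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:entropy}]
We may take $\rho=1$. Put $\Lambda=\log R\ge2$ and
\[
g=\Lambda^{-1/2}+(\min\{H,R\}-\sqrt R)_+ ,
\]
so that $\Lambda^{-1/2}\le g\le R$. It suffices to bound $\E g^q$, and we may assume that $\E g^q>2\Lambda^{-q/2}$.

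The event $\mathcal E=\{H>\sqrt R\}$ has probability at most $R^{-q/2}$. Off $\mathcal E$ we have $g=\Lambda^{-1/2}$, so $\E[g^q\one_{\mathcal E}]\ge\E g^q/2$. Apply the first inequality of Lemma \ref{lem:std}(3) with $X=(q\Lambda/2)\one_{\mathcal E}$, for which $\E e^X\le2$. This gives
\begin{equation}\label{eq:entlow}
\Ent(g^q)\ge(q\Lambda/4-\log2)\,\E g^q\ge(\Lambda/2)\,\E g^q .
\end{equation}

For $\Lambda^{-1/2}\le y\le x\le R$ we have
\[
(x^q-y^q)\log(x/y)\le qx^{q-1}(x-y)\log(x/y)\le C_q\{x^{q-2}(x-y)^2+\Lambda(x-y)^q\}.
\]
Indeed, if $y\ge x/2$, then $\log(x/y)\le2(x-y)/x$. Otherwise $x\le2(x-y)$ and $\log(x/y)\le2\Lambda$.

Now use the second inequality of Lemma \ref{lem:std}(3), the exchangeability of $g$ and $g^{(l)}$, and the bound $|g-g^{(l)}|\le|H-H^{(l)}|$. With H\"older's inequality, these give
\[
\Ent(g^q)\le C_q\sum_l\big\{\|g\|_q^{q-2}\|H-H^{(l)}\|_q^2+\Lambda\|H-H^{(l)}\|_q^q\big\}\le C_q\{\|g\|_q^{q-2}+\Lambda J\}.
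\]
Comparing with \eqref{eq:entlow}, we find that either $\|g\|_q^2\le4C_q/\Lambda$ or $\|g\|_q^q\le4C_qJ$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:interp}]
For polynomials of degree less than $D$, define $(\mathcal MP)(\theta)=m^{-1}\sum_{i\in B_{1,s}}P(\theta+\theta_i)$. The average of $P(\theta_i)$ over $B_{p,s}$ equals $(\mathcal MP)(p-1)$. Lagrange interpolation at $0,\dots,D-1$ recovers the coefficients of $\mathcal MP$ from these $D$ averages, with weights depending only on $D$. On $B_{1,s}$ we have $0\le\theta_i\le1$. In the monomial basis, $\mathcal M$ is therefore triangular with unit diagonal and entries bounded by $2^D$. Its inverse is bounded in terms of $D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:family}]
(1) We have $\delta(0)=\sqrt2\|Z_0\|_q$, and $\delta(j)\le\sqrt2\|Z_0\|_q\,a\,\one\{j\le b\}$ for $j\ge1$. The Lipschitz constant in $\mathcal L^q$ is at most $\|Z_0\|_q\|\psi\|_{C^d}\,a\sqrt b/h$. For $k\ge0$,
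\begin{equation}\label{eq:gammav}
\gamma(t,k)=\one\{k=0\}+av(t)\one\{1\le k\le b\}+a^2v(t)^2(b-k)_+ .
\end{equation}
Since $ab\le c_0$, this gives $\|\gamma(\cdot,k)\|_{C^d}\le\one\{k=0\}+C(d)ah^{-d}$. By \eqref{eq:acond}, all these quantities obey the required bounds when $c_0$ is small.

Write the sample as $(\Pi+A)(Z_{1-b},\dots,Z_n)^*$. Here $\Pi$ selects the last $n$ coordinates, and $A_{i,i-k}=av(t_i)$ for $1\le k\le b$. Then
\begin{equation}\label{eq:Gammav}
\Gamma_v=(\Pi+A)(\Pi+A)^*=I_n+A\Pi^*+\Pi A^*+AA^*,\qquad \|A\|\le ab\le1/8 .
\end{equation}
The spectrum of $\Gamma_v$ thus lies in $[(7/8)^2,(9/8)^2]\subset[1/2,2]$.

(2) For each of the last $b$ indices $i\in I$, all of $i-1,\dots,i-b$ belong to $I$. Since $A$ has nonnegative entries, $2\boldsymbol\alpha^*A\Pi^*\boldsymbol\alpha\ge ab\min_Iv(t_i)$. If $v(t_i)=0$ on $I$, then $A^*\boldsymbol\alpha=0$. Both claims now follow from \eqref{eq:Gammav}.

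(3) Let $v_j(t)=\psi(t/h-j)$ for $1\le j\le J:=\lfloor1/h\rfloor-1$. These functions are admissible and have disjoint supports. Since $nh\ge8b$, each of them equals $1$ on $2b$ consecutive design points. For $j\ne j'$, parts (1) and (2) give
\[
\|\Omega_{v_j}-\Omega_{v_{j'}}\|\ge\|\Gamma_{v_j}-\Gamma_{v_{j'}}\|/4\ge ab/4 .
\]
We have $v_j(t_i)=0$ for $i\le b$. Under $\PP_{v_j}$ the sample is therefore $(I_n+A')(Z_1,\dots,Z_n)^*$, where $A'$ is strictly lower triangular. The covariance matrix has determinant $1$ and trace $n+\|A'\|_F^2$. So the Kullback--Leibler divergence of $\PP_{v_j}$ from $\mathcal N(0,I_n)$ equals
\[
\|A'\|_F^2/2\le a^2bnh\le c_0\log(1/h)\le(\log J)/4 .
\]
Apply Lemma \ref{lem:std}(4) to the test that selects the matrix $\Omega_{v_j}$ nearest to $\widetilde\Omega$.
\end{proof}

\section{Preliminary lemmas}\label{app:C}

For $U>0$ write $\Ent(U)=\E[U\log U]-\E U\log\E U$.

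\begin{lem}\label{lem:std}
\begin{enumerate}
\item[(1)] {\rm(Rio \cite{Rio}.)} For martingale differences $X_i$ and $p\ge2$, we have $\|\sum_iX_i\|_p^2\le(p-1)\sum_i\|X_i\|_p^2$.
\item[(2)] {\rm(Efron--Stein; \cite[Chapter 3]{BLM}.)} For a square integrable function $X$ of the $\eta$'s, we have $\operatorname{Var}X\le\frac12\sum_l\|X-X^{(l)}\|_2^2$.
\item[(3)] {\rm(\cite[Chapter 4]{BLM}.)} Let $U$ be a function of the $\eta$'s that is bounded above and away from zero, and let $X$ be bounded. Then
\[
\E[UX]\le\Ent(U)+\E U\,\log\E e^X,\qquad
\Ent(U)\le\frac12\sum_l\E\big[(U-U^{(l)})(\log U-\log U^{(l)})\big].
\]
\item[(4)] {\rm(Fano; \cite[Chapter 2]{Ts}.)} Suppose that $J\ge16$ laws each have Kullback--Leibler divergence at most $(\log J)/4$ from one common law. Then every test among them errs with probability at least $1/2$ under one of them.
\end{enumerate}
\end{lem}

The first inequality in (3) is the duality formula for entropy. The second is the subadditivity of entropy, combined with Jensen's inequality $\Ent(U)\le\operatorname{Cov}(U,\log U)$ in each coordinate. Parts (1)--(3) extend from finitely to countably many variables by martingale convergence.

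\end{document}
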